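\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newcommand{\Real}{{\mathbb{R}}}
\newcommand{\Complex}{{\mathbb{C}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Imgnry}{Im}

\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{propn}{Proposition}

\begin{document}

\title[A short proof of the Lipschitz tube decomposition]
{A short proof of the Lipschitz tube decomposition for the
Schr{\"o}dinger equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr{\"o}dinger equation, Lipschitz tubes, continuity equation}
\subjclass[2020]{Primary 35Q41; Secondary 42B37}

\begin{abstract}
  A short proof is given of Hern{\'a}ndez's theorem that the mass density of
  a frequency-localized Schr{\"o}dinger wave is efficiently dominated by a
  weighted sum of Lipschitz tubes.  We average the density and its current
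  against the square of a band-limited function, and let the tubes follow the
  resulting flow.  The proof allows any tube width and any speed limit above
  the maximal group velocity.
\end{abstract}

\maketitle

This paper gives a short proof of the skinny Lipschitz tube decomposition of
Hern{\'a}ndez~\cite{Her18}.  That result bounds the mass density of a free
Schr{\"o}dinger wave by a positive combination of curved tubes, whose width
stays fixed however long they are.  In~\cite{Her18} the tubes come from a
combinatorial argument on a lattice.  Here they are centered on integral
curves of an explicit vector field, and the only estimates required are
Plancherel's theorem and the Cauchy--Schwarz inequality.

We begin with the setting.  Consider the solution
$u:\Real^d\times\Real\to\Complex$ of
\begin{equation}
  i\partial_t u + \Delta u = 0
  \label{schrod-eq}
\end{equation}
with data $u_0\in L^2(\Real^d)$.  A subscript $t$ always denotes a time slice,
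so $u_t(x)=u(x,t)$.  We write $B_s(x)$ for the closed ball of radius $s$ about
$x$, put $B_s=B_s(0)$, and use the Fourier transform
$\hat f(\xi)=(2\pi)^{-d/2}\int e^{-ix\cdot\xi}f(x)\,dx$.  A differentiable
path $\gamma:\Real\to\Real^d$ has \emph{speed at most $V$} when
$|\gamma'|\le V$ everywhere.  The symbol $T_{\gamma,r}$ stands for the
indicator function of the tube
\[
  \{(x,t)\in\Real^d\times\Real;\ |x-\gamma(t)|\le r\}.
\]

\begin{thm}[Skinny Lipschitz Tube decomposition]
  For every radius $r>0$ and speed limit $V>2$ there is a constant
  $C=C(d,r,V)$ for which the following holds.  Suppose that $u$
  solves~\eqref{schrod-eq} with $\supp\hat u_0\subset B_1$, and let $R>0$.
  Then there are countably many smooth paths $\gamma_i$ of speed at most $V$,
  and weights $w_i\ge 0$, such that
  \begin{equation}
    |u_t(x)|^2 \le \sum_i w_i T_{\gamma_i,r}(x,t)
    \label{ptwise-bd}
  \end{equation}
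  at every point $(x,t)\in\Real^d\times[-R,R]$, and such that for every $t$
  \begin{equation}
    \sum_i r^d w_i \le C\int_{\Real^d}|u_t|^2\,dx.
    \label{efficient-bd}
  \end{equation}
  \label{main-thm}
\end{thm}

\emph{Remark:} This contains~\cite[Theorem 1]{Her18}, where the conclusion is
obtained for some $r$ and some $V$.  The number $2$ is the largest value of
the group speed $2|\xi|$ on $B_1$.

There are two steps in the proof.  The first is to look at $u_t$ through a
real window $g$ with compact Fourier support, that is, to study
$F(y)=g(x-y)u_t(y)$.  The mass and the total current of $F$ define a density
$\rho$ and a current $J$ at the point $(x,t)$.  Since $F$ is again frequency
localized, its $L^2$ norm controls both $\|F\|_{L^\infty}$ and
$\|\nabla F\|_{L^2}$.  The first bound is a \emph{locally constant} property.
The second gives $|J|\le V\rho$, which is a \emph{finite speed} property.  The
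remaining step is to cut space into small cubes and carry them along the flow
of $J/\rho$.  Each cube yields one tube, weighted by the mass in the cube.

The applications in~\cite{Her18}, to the bilinear Strichartz and multilinear
restriction estimates, use a rescaled form of the theorem.  It follows by
symmetry, just as it does there.

\begin{cor}
  Let $r,V,C$ be as in Theorem~\ref{main-thm}.  Suppose that $u$
  solves~\eqref{schrod-eq} with $\supp\hat u_0\subset B_\lambda(\xi)$, and let
  $R>0$.  Then~\eqref{ptwise-bd} and~\eqref{efficient-bd} hold with
  $r/\lambda$ in place of $r$, for some weights $w_i\ge0$ and smooth paths
  obeying $|\gamma_i'-2\xi|\le V\lambda$.
  \label{scaled-cor}
\end{cor}
\begin{proof}[Proof of Corollary~\ref{scaled-cor} using Theorem~\ref{main-thm}]
  Write
  \[
    u(x,t)=e^{i(\xi\cdot x-|\xi|^2t)}\,
    \tilde u\big(\lambda(x-2t\xi),\lambda^2t\big).
  \]
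  Then $\tilde u$ solves~\eqref{schrod-eq}, has frequencies in $B_1$, and has
  mass $\lambda^d\|u_0\|_{L^2}^2$.  Theorem~\ref{main-thm}, with $\lambda^2R$
  in place of $R$, provides paths $\tilde\gamma_i$ and weights $w_i$ for
  $\tilde u$.  Keep the weights and take
  $\gamma_i(t)=2t\xi+\lambda^{-1}\tilde\gamma_i(\lambda^2t)$.
\end{proof}

\subsection{The Original Proof}
The only earlier proof that I know of is the one in~\cite{Her18}.  From it we
keep the idea of averaging $|u_t|^2$, the use of local conservation of mass,
and the division into a locally constant and a finite speed property.  None of
its lemmas are used.

In~\cite{Her18}, finite speed is a comparison of masses at two nearby times,
with one inequality for every subset of $\mathbb{Z}^d$.  Proving it takes a
partition of unity with two-sided polynomial decay, a boundary estimate for
arbitrary lattice sets, and weighted bounds for the propagator.  Paths are
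then built one time step at a time by the Max-Flow Min-Cut theorem, with a
compactness argument to reach the infinite lattice and a Markov chain to join
the steps.  The pointwise inequality $|J|\le V\rho$ makes all of this
unnecessary, because it supplies the velocity of the paths directly.

\subsection{Flows and Windows}
The tools used below are classical.  Transporting $|u|^2$ along its own
current goes back to Madelung~\cite{Mad27} and Bohm~\cite{Boh52}.
Multiplication by a band-limited cutoff is a standard device in restriction
theory.  Our $\rho$ and $J/2$ are the zeroth and first frequency moments of
$|\hat F|^2$, which for a Gaussian window would be the Husimi
distribution~\cite{Hus40}.

The representation of a solution of the continuity equation by a flow is
surveyed in~\cite{AC14}.  Its connection with finite speed of propagation is
developed in a relativistic setting by Eckstein and
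Miller~\cite{EM17,Mil21}.  The passage from a flow to tubes by way of small
cubes appears in work of He and Jian~\cite[proof of Lemma 3.2]{HJ26}, who use
it for a counterexample to an endpoint Kakeya inequality for Lipschitz curves.
Section~\ref{flow-section} is essentially that argument, and is included for
completeness.  The contribution of this paper is the observation that a real
band-limited window puts Theorem~\ref{main-thm} within its reach.

\subsection{Plan of the Paper}
Section~\ref{ests-section} defines $\rho$ and $J$ and proves the two
estimates.  Section~\ref{flow-section} turns a flow of bounded speed into
tubes.  Section~\ref{decomp-section} deduces Theorem~\ref{main-thm}.

\section{Properties of the Averaged Density}
\label{ests-section}
In this section we fix $r>0$ and $2<V\le4$, and let $u$ be a nonzero solution
of~\eqref{schrod-eq} with $\supp\hat u_0\subset B_1$.  From
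$\hat u_t=e^{-it|\xi|^2}\hat u_0$ we see that $\supp\hat u_t\subset B_1$ and
$\|u_t\|_{L^2}=\|u_0\|_{L^2}$.  By Fourier inversion, $u$ is smooth, and it is
bounded together with each of its spacetime derivatives.

Choose a real-valued Schwartz function $g$, depending only on $d$ and $V$,
with
\[
  \|g\|_{L^2}=1,\qquad \supp\hat g\subset B_{V/2-1}.
\]
For instance, $\hat g$ may be a real, even bump function.  Since $\hat g$ has
compact support, $g$ is real analytic, so it does not vanish identically on
any ball.  In particular
\[
  \kappa:=\int_{B_{r/2}}g^2>0.
\]
Define the averaged density and current by the spatial convolutions
\[
  \rho_t:=g^2\ast|u_t|^2,\qquad
  J_t:=g^2\ast 2\Imgnry(\overline{u_t}\,\nabla u_t).
\]
Both are smooth in $(x,t)$, because derivatives may be placed on $u$, and
$\int\rho_t=\|u_0\|_{L^2}^2$.

For a given point $(x,t)$, let $F$ be the Schwartz function
$F(y)=g(x-y)u_t(y)$.  Fourier supports add under multiplication, so
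\begin{equation}
  \supp\hat F\subset B_{V/2}\subset B_2,
  \qquad \|F\|_{L^2}^2=\rho_t(x).
  \label{window-eq}
\end{equation}

\subsection{Locally Constant}
\begin{propn}
  The density $\rho$ is strictly positive, and for every $(y,t)$,
  \begin{equation}
    \kappa\,|u_t(y)|^2\le\int_{B_{r/2}(y)}\rho_t(x)\,dx.
    \tag{LC}
    \label{LC-bd}
  \end{equation}
  \label{LC-propn}
\end{propn}
\begin{proof}
  Fourier inversion, Cauchy--Schwarz and Plancherel give
  $|F(y)|^2\le(2\pi)^{-d}|B_2|\,\|F\|_{L^2}^2$, in view of~\eqref{window-eq}.
  As $|B_2|\le4^d\le(2\pi)^d$, this shows that
  \[
    g(x-y)^2\,|u_t(y)|^2\le\rho_t(x)\qquad\text{for all }x,y,t.
  \]
  Integrating over $x\in B_{r/2}(y)$ proves~\eqref{LC-bd}.  For positivity,
  fix $(x,t)$ and a ball on which $u_t$ has no zero.  Some $y$ in that ball
  has $g(x-y)\ne0$, and hence $\rho_t(x)>0$.
\end{proof}

\subsection{Finite Speed}
\begin{propn}
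  Everywhere on $\Real^d\times\Real$,
  \begin{equation}
    \partial_t\rho+\Div J=0,\qquad |J|\le V\rho.
    \tag{FS}
    \label{FS-bd}
  \end{equation}
  \label{FS-propn}
\end{propn}
\begin{proof}
  By~\eqref{schrod-eq},
  \[
    \partial_t|u|^2=-2\Imgnry(\bar u\,\Delta u)
    =-\Div\big(2\Imgnry(\bar u\,\nabla u)\big),
  \]
  and convolving with $g^2$ gives the identity.  For the inequality, expand
  \[
    (\bar F\,\nabla F)(y)
    =g(x-y)^2\,(\overline{u_t}\,\nabla u_t)(y)
    -(g\nabla g)(x-y)\,|u_t(y)|^2.
  \]
  The last term is real, so $J_t(x)=2\Imgnry\int\bar F\,\nabla F$.  Plancherel
  and~\eqref{window-eq} give $\|\nabla F\|_{L^2}\le\frac V2\|F\|_{L^2}$.
  Therefore
  \[
    |J_t(x)|\le2\|F\|_{L^2}\|\nabla F\|_{L^2}
    \le V\|F\|_{L^2}^2=V\rho_t(x).
    \qedhere
  \]
\end{proof}

\emph{Remark:} There is no such speed limit before averaging.  If $\phi$ is a
real Schwartz function with $\supp\hat\phi\subset B_1$ and $\phi(0)\ne0$, then
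$u_0=(x_1+i\varepsilon)\phi$ has frequencies in $B_1$, but its velocity
$2\Imgnry(\nabla u_0/u_0)$ has size $2/\varepsilon$ at the origin.

\section{The Continuous Situation}
\label{flow-section}
The next statement takes the place of the discrete problem solved
in~\cite{Her18}.  It does not involve the Schr{\"o}dinger equation.

\begin{propn}
  Let $\rho>0$ and $J$ be smooth on $\Real^d\times\Real$ and
  satisfy~\eqref{FS-bd}, and let $r,R>0$.  Then there are countably many
  smooth paths $\gamma_i$ of speed at most $V$, and masses $m_i>0$ with
  $\sum_im_i=\int\rho_0$, such that
  \[
    \int_{B_{r/2}(x)}\rho_t\le\sum_i m_iT_{\gamma_i,r}(x,t)
    \qquad\text{for all }(x,t)\in\Real^d\times[-R,R].
  \]
  \label{flow-propn}
\end{propn}
\begin{proof}
  The vector field $v=J/\rho$ is smooth and $|v|\le V$.  Hence the solutions
  of
  \[
    \partial_tX_t(a)=v(X_t(a),t),\qquad X_0(a)=a,
  \]
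  have speed at most $V$ and exist for all time.  By the standard theory of
  smooth ordinary differential equations~\cite[Chapter V]{Har64}, $X_t(a)$ is
  smooth in $(a,t)$, each $X_t$ is a diffeomorphism of $\Real^d$, and the
  Jacobian $D_t=\det\nabla X_t>0$ obeys Liouville's formula
  $\partial_tD_t=(\Div v)(X_t,t)\,D_t$.  Thus
  \[
    \partial_t\big[\rho(X_t,t)\,D_t\big]
    =\big(\partial_t\rho+v\cdot\nabla\rho+\rho\Div v\big)(X_t,t)\,D_t=0
  \]
  by~\eqref{FS-bd}.  Changing variables, we get for every Borel set $Q$
  \begin{equation}
    \int_{X_t(Q)}\rho_t=\int_Q\rho_0.
    \label{transport-eq}
  \end{equation}

  The map $(a,t)\mapsto X_t(a)$ is uniformly continuous on compact sets.  We
  can therefore cut each unit lattice cube into finitely many smaller cubes,
  obtaining a countable partition $\{Q_i\}$ of $\Real^d$ into half-open cubes
  with
  \[
    \diam X_t(Q_i)\le r/2\qquad\text{whenever }|t|\le R.
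  \]
  Pick $a_i\in Q_i$, and set $\gamma_i(t)=X_t(a_i)$ and
  $m_i=\int_{Q_i}\rho_0$.  Then $\sum_im_i=\int\rho_0$.

  Now fix $x$ and $|t|\le R$.  The sets $X_t(Q_i)$ partition $\Real^d$, and
  by~\eqref{transport-eq} the integral of $\rho_t$ over $X_t(Q_i)$ is $m_i$.
  If $X_t(Q_i)$ meets $B_{r/2}(x)$, then $|x-\gamma_i(t)|\le r$.  Hence
  \[
    \int_{B_{r/2}(x)}\rho_t
    =\sum_i\int_{B_{r/2}(x)\cap X_t(Q_i)}\rho_t
    \le\sum_im_iT_{\gamma_i,r}(x,t).
    \qedhere
  \]
\end{proof}

\emph{Remark:} No bound on $\nabla v$ is needed.  If nearby trajectories
separate quickly, or if $R$ is large, then the cubes must be small, but their
total mass is unchanged.

\section{The Tube Decomposition}
\label{decomp-section}
\begin{proof}[Proof of Theorem~\ref{main-thm}]
  We may assume that $u_0\neq0$.  We may also assume that $V\le4$, since
  lowering $V$ strengthens the conclusion.  Let $\kappa$, $\rho$ and $J$ be as
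  in Section~\ref{ests-section}.  Propositions~\ref{LC-propn}
  and~\ref{FS-propn} show that Proposition~\ref{flow-propn} applies.  Take the
  paths $\gamma_i$ and masses $m_i$ that it provides, and put
  $w_i=m_i/\kappa$.  By~\eqref{LC-bd}, for every $x$ and every $|t|\le R$,
  \[
    |u_t(x)|^2\le\frac1\kappa\int_{B_{r/2}(x)}\rho_t
    \le\sum_iw_iT_{\gamma_i,r}(x,t),
  \]
  which is~\eqref{ptwise-bd}.  Moreover
  \[
    \sum_ir^dw_i=\frac{r^d}{\kappa}\int_{\Real^d}\rho_0
    =\frac{r^d}{\kappa}\int_{\Real^d}|u_t|^2.
  \]
  So~\eqref{efficient-bd} holds with $C=r^d/\kappa$, which depends only on
  $d$, $r$ and $V$.
\end{proof}

\end{document}
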